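\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Counting the Stable Relative Equilibria\\ with a Dominant Vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the stable relative equilibria of one strong point vortex and $N$ weak vortices of the same sign, for every $N$ and arbitrary unequal weak circulations. If the strong vortex is sufficiently dominant, there are exactly $N!$ of them, one for each ordering of the weak vortices along an arc around the strong one. Every other relative equilibrium has a positive real eigenvalue. The dominance required does not depend on the ratios of the weak circulations. When these ratios are bounded, it suffices that the strong circulation exceed each weak one by a factor of order $N^2$, and this order is optimal. The key step is a spectral gap for the Hessian of the limit potential, which rules out degenerate minima for all positive weights. We also determine which stable configurations are symmetric, and find their limiting distribution as $N\to\infty$.
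\end{abstract}

\section{Introduction}

Among the motions of point vortices in the plane, those in which the configuration turns as a rigid body have received particular attention, see \cite{crystals}. The stable relative equilibria are the ones seen in experiments, so it is natural to ask how many there are and what they look like. For positive circulations Roberts \cite{R1} identified them with the nondegenerate minima of a constrained energy, but little is known about their number. The classical exact count, with one collinear configuration for each ordering \cite{Moulton,ONeil}, concerns unstable solutions. For arbitrarily many vortices, the number of all relative equilibria is known to be finite for generic circulations \cite{Xue}.

This paper answers the question when one vortex is much stronger than the other $N$. Barry, Hall and Wayne \cite{BHW} showed that equal weak vortices tend to a circle, and that nondegenerate minima of a limit potential continue to stable relative equilibria. They found one such family numerically for $N\le100$, leaving its nondegeneracy and uniqueness open. Barry and Hoyer-Leitzel \cite{BHL} extended the reduction to unequal weak vortices, counted the critical points in examples with $N=3$, and discovered stable configurations without symmetry. Symmetric configurations with $N=4$ are studied in \cite{HLL}. The reduction in these papers assumes that the weak vortices do not collide in the limit.

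Our main result is an analogue of Moulton's theorem for stable planar configurations. \emph{If the circulations are positive and $\Gamma_0$ is sufficiently dominant, there are exactly $N!$ stable relative equilibria, one for each ordering of the weak vortices, and all other relative equilibria are linearly unstable.} This is a statement about the full equations, with no assumption of nondegeneracy, symmetry or separation. We prove it under either of two conditions. The first is $\Gamma_1+\dots+\Gamma_N\le\eps_N\Gamma_0$, where $\eps_N$ depends only on $N$ (Theorem \ref{thm:fixed}). The second is $\Gamma_0\ge C_\Lambda N^2\max_{j\ge1}\Gamma_j$, where $\Lambda$ bounds the ratios of the weak circulations (Theorem \ref{thm:large}). A theorem of Cabral and Schmidt \cite{CS} shows that the order $N^2$ cannot be lowered.

The reduction to a limit potential comes from celestial mechanics \cite{Moeckel}. The closest results we know there are uniqueness theorems for convex configurations with three satellites \cite{CCLM} and with four \cite{Xiao}, the latter uniform in the mass ratios. What allows us to treat all $N$ is an exact identity for the logarithmic interaction, found by cancelling poles in the manner of Stieltjes. We combine it with an interlacing argument in the spirit of the Hermite--Biehler theorem and with the classical ground state substitution.

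Section \ref{sect:2} sets up the problem and derives the identity. In Section \ref{sect:3} we prove the spectral gap, count the minima of the limit potential, and reduce the full problem to an a priori estimate. Section \ref{sect:4} proves this estimate for fixed $N$ and arbitrary weights. Section \ref{sect:5} proves it uniformly in $N$ for comparable weights and describes the limiting shape.

\section{Relative Equilibria}\label{sect:2}

Vortices $q_0,\dots,q_N\in\mathbb C$, $N\ge2$, with circulations $\Gamma_j>0$ move according to
\[
\dot q_j=i\sum_{k\ne j}\frac{\Gamma_k}{\bar q_j-\bar q_k}.
\]
A relative equilibrium rotates about its center of vorticity at a rate $\omega>0$. We count labeled configurations up to translations, rotations and dilations. Normalize
\[
\Gamma_0=1,\qquad \Gamma_j=\eps\mu_j,\qquad \mu_1+\dots+\mu_N=1,\qquad \omega=1+\eps .
\]
Relative equilibria are then the critical points of $\sum_{j<k}\Gamma_j\Gamma_k\phi(|q_j-q_k|)$, where $\phi(r)=\frac12r^2-\log r$. From now on indices run over $1,\dots,N$ unless stated otherwise. With $z_j=q_j-q_0$ and $z_{jk}=z_j-z_k$, this function is $\eps$ times
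\[
E(z)=\sum_j\mu_j\phi(|z_j|)+\eps\sum_{j<k}\mu_j\mu_k\phi(|z_{jk}|).
\]
We write $\av v=\sum\mu_jv_j$ and $\|v\|^2=\av{|v|^2}$, and multiply vectors componentwise. The vector $m=\av z$ points from the strong vortex toward the center of vorticity.

\begin{definition}
A relative equilibrium is \textup{semistable} if the Hessian of $E$ is positive semidefinite. It is \textup{stable} if in addition the kernel consists only of the rotations. It is \textup{ordered} if $m\neq0$ and the numbers $\arg(z_j/m)$ are distinct and lie in $(-\pi,\pi)$. Listing them in increasing order gives its \textup{ordering}.
\end{definition}

\begin{remark}\label{rmk:roberts}
For positive circulations, a relative equilibrium is linearly stable if and only if it is a nondegenerate minimum of the Hamiltonian at fixed angular impulse. It is then nonlinearly stable modulo symmetries \cite{R1}. Moreover, its Morse index equals the number of pairs of nonzero real eigenvalues of the linearized flow \cite{R2}. The Hessian of $\eps E$ is this constrained Hessian together with a positive dilation direction. So our stability is linear stability, and an equilibrium that is not semistable has a positive real eigenvalue.
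\end{remark}

\begin{definition}
The circulations have the \textup{ordering property} if every semistable relative equilibrium is stable and ordered, and each of the $N!$ orderings belongs to exactly one of them.
\end{definition}

Write $z_j=r_je^{i\theta_j}=e^{u_j+i\theta_j}$ and $r_j^2=1+\eps b_j$. Put $\theta_{jk}=\theta_j-\theta_k$, $u_{jk}=u_j-u_k$, and
\[
K(t)=\tfrac12\cot\tfrac t2,\qquad P(t)=-K'(t)=K(t)^2+\tfrac14=\frac1{4\sin^2(t/2)}.
\]
The critical point equations are
\begin{equation}\label{eq:E}
b_j=\sum_{k\ne j}\mu_kg_{jk},\qquad g_{jk}=\frac{z_j}{z_{jk}}-z_j\bar z_{jk}.
\end{equation}
With $n_{jk}=(r_j-r_k)^2/|z_{jk}|^2$, their real and imaginary parts are
\begin{align}
b_j&=\frac\eps2\sum_{k\ne j}\mu_k\frac{b_j-b_k}{|z_{jk}|^2}+\frac{1-\mu_j}2-r_j^2+\re(z_j\bar m),\label{eq:R}\\
0&=\sum_{k\ne j}\mu_k\big(r_jr_k\sin\theta_{jk}-(1-n_{jk})K(\theta_{jk})\big).\label{eq:T}
\end{align}
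Here $(1-n_{jk})K(\theta_{jk})$ is read as zero if the two angles agree. Rotating a set $A$ of weak vortices about $q_0$ shows that a semistable equilibrium satisfies
\begin{equation}\label{eq:rot}
\sum_{j\in A,\,k\notin A}\mu_j\mu_k\re\Big(z_j\bar z_k-\frac{z_jz_k}{z_{jk}^2}\Big)\ge0.
\end{equation}

The limit potential of \cite{BHW,BHL}, defined for distinct angles, is
\[
V(\theta)=-\sum_{j<k}\mu_j\mu_k\Big(\cos\theta_{jk}+\tfrac12\log(2-2\cos\theta_{jk})\Big).
\]
Its gradient is $(\mu_jF_j)$ and its Hessian form is $Q$, where
\begin{align*}
F_j&=\sum_{k\ne j}\mu_k\big(\sin\theta_{jk}-K(\theta_{jk})\big),\\
Q(v)&=\sum_{j<k}\mu_j\mu_k\big(\cos\theta_{jk}+P(\theta_{jk})\big)|v_j-v_k|^2.
\end{align*}
We allow complex $v$. Note that $\av F=0$, and that adding a constant to $v$ does not change $Q(v)$.

Rotate so that $\av{e^{i\theta}}=h\in[0,1]$, and put $c_j=\cos\theta_j$, $s_j=\sin\theta_j$. For $t\in\mathbb C$ define
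\begin{gather*}
x_j=K(t-\theta_j),\qquad p_j=P(t-\theta_j),\\
y(t)=h\sin t-\av x,\qquad \rho(t)=\tfrac12+h\cos t.
\end{gather*}
The real zeros of $y$ are the equilibrium positions of a passive particle on the circle.

\begin{lemma}\label{lma:id}
For any distinct angles,
\begin{equation}\label{eq:id}
y^2+\rho^2=\sum_j(\mu_jx_j-F_j)^2+D,\qquad D=\sum_j\big(\tfrac14\mu_j^2-F_j^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The right side equals $\sum\mu_j^2p_j-2\av{Fx}$. Near $\theta_j$ we have $y=-\mu_jx_j+F_j+O(t-\theta_j)$, so the difference of the two sides is entire and periodic. If $w=e^{it}$ and $|w|<1$, then $x_j=-\frac i2-i\sum_{n\ge1}w^ne^{-in\theta_j}$. Hence
\begin{equation}\label{eq:series}
\rho+iy=-\sum_{n\ge2}\av{e^{-in\theta}}w^n,\qquad \rho-iy=\frac hw+O(1).
\end{equation}
Since $\av F=0$, both sides of \eqref{eq:id} tend to zero as $\im t\to+\infty$. By conjugation the same holds at $-\infty$, and Liouville's theorem applies.
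\end{proof}

\section{Linear Stability}\label{sect:3}

We test the Hessian on the vectors $x$. Elementary identities for them are collected in Lemma \ref{lma:trig} of the Appendix.

\begin{lemma}\label{lma:test}
Let $M_n=\av{|p|e^{in\theta}}$ and $\mathcal P=\sum\mu_j^2|p_j|^2$. Then
\begin{equation}\label{eq:test}
2Q(x)=2|M_1|^2-|M_2|^2-\mathcal P.
\end{equation}
For real $t$ this becomes
\begin{equation}\label{eq:real}
2Q(x)=y'^2+\rho'^2-2(y^2+\rho^2)-\mathcal P.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:test} follows from \eqref{a1} and the identity
\[
\frac{\cos\theta+P(\theta)}{P(\theta)}=2\cos\theta-\cos2\theta.
\]
For real $t$ put $\delta_j=\theta_j-t$. Then $p_je^{i\delta_j}=p_j-\frac12-ix_j$, $\av p=y'-h\cos t$, and $-\av x=y+\rho'$. Using also $e^{2i\delta}=2e^{i\delta}\cos\delta-1$, we find
\[
e^{-it}M_1=(y'-\rho)+i(\rho'+y),\qquad e^{-2it}M_2=(y'-2\rho)+i(\rho'+2y).
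\]
Substitution gives \eqref{eq:real}.
\end{proof}

The next theorem says that an approximate critical point whose Hessian is almost nonnegative has a definitely positive Hessian. Its constants do not depend on the weights.

\begin{theorem}\label{thm:gap}
Let $N\ge1$ and $0\le\eta\le10^{-3}/N$. Suppose that $|F_j|\le\eta$ for all $j$ and that $Q(v)\ge-\eta\|v\|^2$ for all $v$. Then:
\begin{enumerate}
\item[(i)] $h\ge\frac12+(5N)^{-1/2}$, and every $\theta_j$ lies in the arc $J=\{\rho>0\}\subset(-\pi,\pi)$.
\item[(ii)] Each of the $N+1$ components of $J\setminus\{\theta_1,\dots,\theta_N\}$ contains exactly one zero of $y$, at which $y'>0$. There is exactly one other zero on the circle, at which $y'<0$.
\item[(iii)] $Q(v)\ge\frac1{20N}\|v-\av v\|^2$ for all $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sum\mu_j^2\ge1/N$, we have
\begin{equation}\label{eq:D}
D\ge\frac1{5N},\qquad \eta\le\frac D{200},\qquad N\eta^2\le D.
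\end{equation}

\emph{Step 1: $h\ge\frac12$.} The computation giving \eqref{eq:test} also gives
\[
2Q(e^{i\theta})=2h^2-|\av{e^{2i\theta}}|^2-\sum\mu_j^2,
\]
which excludes $h=0$. Suppose $0<h<\frac12$. Then $\rho$ vanishes at $t=\pi+i\tau$, where $\tau>0$ and $T=\cosh\tau=1/(2h)$. Put $\sigma=\sinh^2\tau$. At this point
\[
a_j:=|p_j|=\frac1{2T+2c_j},\qquad x_j=a_j(s_j-i\sinh\tau).
\]
Set $X=\av{as}$, $Y=\av a-h$ and $G=\mathcal P-Y^2$. From $2a_jc_j=1-2Ta_j$ we obtain
\[
y=-X+iY\sinh\tau,\qquad M_1=-TY+iX,\qquad M_2=(1+2\sigma)Y-2iTX.
\]
Therefore \eqref{eq:test} reads
\[
-2Q(x)=G+2(1+2\sigma)|y|^2.
\]
Let $\nu_j=\mu_ja_js_j-F_j$. The real and imaginary parts of \eqref{eq:id} are
\[
\sum\nu_j^2=X^2+\sigma G-D,\qquad \sum\nu_j\mu_ja_j=XY.
\]
By Cauchy--Schwarz, $X^2Y^2\le(X^2+\sigma G-D)\mathcal P$, that is,
\[
D\mathcal P\le G(X^2+\sigma\mathcal P)=G(|y|^2+\sigma G).
\]
It follows first that $G>0$, and then that $D\mathcal P\le T^2(G+|y|^2)^2$. Now take $v=x+\frac i2$, for which $|v_j|^2=a_je^{-\tau}\le a_j/T$. Since $\av a\le\sqrt{N\mathcal P}$,
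\[
-2Q(v)\ge\frac{\sqrt{D\mathcal P}}T\ge\sqrt{\frac DN}\,\|v\|^2\ge\frac{\|v\|^2}{\sqrt5\,N}.
\]
This contradicts the hypothesis.

\emph{Step 2: the zeros of $y$.} For real $t$ other than the $\theta_j$, put $S=y^2+\rho^2\ge D$ and $W=\rho y'-\rho'y$. Differentiating \eqref{eq:id} and applying Cauchy--Schwarz gives $(S'/2)^2\le(S-D)\mathcal P$. Also $\|x\|^2\le\av p\le\sqrt{N\mathcal P}$. By \eqref{eq:real} and \eqref{eq:D},
\[
W^2=S(y'^2+\rho'^2)-(S'/2)^2\ge2S^2+D\mathcal P-2\eta S\sqrt{N\mathcal P}\ge S^2.
\]
The function $W/S$ extends continuously to the whole circle, with value $\rho(\theta_j)/\mu_j$ at $\theta_j$. Some $\rho(\theta_j)$ is positive, because $\av c\ge0$. Hence
\begin{equation}\label{eq:W}
W\ge S>0,\qquad \rho(\theta_j)>0\ \text{ for all }j.
\end{equation}
If $h=\frac12$, then $\rho(\pi)=\rho'(\pi)=0$, contrary to \eqref{eq:W}. So $h>\frac12$, and $J=(-t_0,t_0)$ with $t_0<\pi$.

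Evaluating \eqref{eq:W} at $\pm t_0$ gives $y(t_0)>0>y(-t_0)$. At every real zero of $y$ it gives $\rho y'>0$. Finally, $y\to+\infty$ to the left of each $\theta_j$ and $y\to-\infty$ to the right. These facts prove (ii).

Let $t_*$ be the zero outside $J$, and put $\lambda=-\rho(t_*)$. By \eqref{eq:id} and \eqref{eq:W},
\[
\lambda\ge\sqrt D,\qquad -y'(t_*)\ge\lambda.
\]
Since $h-\frac12\ge\lambda$, (i) follows.

\emph{Step 3: positivity.} Evaluate $x$ and $p$ at $t_*$. We have $|e^{i\theta_j}-e^{it_*}|\ge\rho(\theta_j)-\rho(t_*)\ge\lambda$ and $y'(t_*)<0$. Therefore
\begin{equation}\label{eq:px}
|x_j|^2\le p_j\le\lambda^{-2},\qquad \av p\le1,\qquad \eta\le\lambda^2/200.
\end{equation}
For real $v$ we can write $Q(v)=\av{v\,Av}-\av{cv}^2-\av{sv}^2$, where
\[
(Av)_j=\sum_{k\ne j}\mu_kP(\theta_{jk})(v_j-v_k)+hc_jv_j.
\]
By \eqref{a3} and \eqref{a4}, for every $t$,
\[
Ax=p\,(\mu x-F+y)+\tfrac h2s.
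\]
Differentiate this in $t$, using $x'=-p$ and $p'=-2px$. Let $L=A-\operatorname{diag}(\mu_jp_j)$ at $t=t_*$. We obtain
\[
Lx=\tfrac h2s-Fp,\qquad Lp=p\,(2\mu x^2-2Fx-y')\ge\tfrac\lambda2\,p.
\]
Since $p$ is a positive vector, the identity
\[
\av{v\,Lv}=\sum_{j<k}\mu_j\mu_kP(\theta_{jk})p_jp_k\Big(\frac{v_j}{p_j}-\frac{v_k}{p_k}\Big)^2+\Big\langle v^2\,\frac{Lp}p\Big\rangle
\]
shows that $L\ge\lambda/2$.

From \eqref{a5} and $y(t_*)=0$ we get $\av{sx}=\frac h2-\rho(t_*)\cos t_*$. As $h\cos t_*<-\frac12$, this gives $\frac h2\av{sx}\le\frac14(h^2-\lambda)$. Now \eqref{eq:px} yields
\begin{align*}
\frac{h^2}4\av{s\,L^{-1}s}&=\frac h2\av{sx}+\av{Fpx}+\av{Fp\,L^{-1}(Fp)}\\
&\le\frac{h^2-\lambda}4+\frac\eta\lambda+\frac{2\eta^2}{\lambda^3}\le\frac{h^2}4-\frac\lambda8.
\end{align*}
Thus $\av{sv}^2\le(1-\lambda/2)\av{v\,Lv}$ for all real $v$. Because $\av c=h\ne0$, we may add a constant to $v$ so that $\av{cv}=0$. Then
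\[
Q(v)\ge\av{v\,Lv}-\av{sv}^2\ge\frac{\lambda^2}4\|v\|^2\ge\frac1{20N}\|v-\av v\|^2.\qedhere
\]
\end{proof}

By (i), a critical point with $Q\ge0$ has an ordering, given by the angles in $(-\pi,\pi)$. We can now solve the limiting problem.

\begin{theorem}\label{thm:limit}
For all $N\ge1$ and all positive weights, every critical point of $V$ with $Q\ge0$ is a nondegenerate minimum modulo rotations. There is exactly one for each of the $N!$ orderings.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:gap} with $\eta=0$. We prove the second by induction, the case $N=1$ being trivial.

Let $\Delta$ be the set of normalized weights with $\mu_1,\dots,\mu_{N-1}>0$ and $\mu_N\ge0$. Let $\mathcal X$ be the set of pairs $(\mu,\theta)$, with distinct angles taken modulo rotations, such that $F=0$ and $\partial F/\partial\theta$ has no negative eigenvalue. For $\mu_N>0$ this matrix is $\operatorname{diag}(\mu)^{-1}V_{\theta\theta}$. It has real spectrum, and the condition means $Q\ge0$.

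For $\mu_N=0$ the matrix is block triangular. A point of $\mathcal X$ then consists of a minimum for the first $N-1$ weights together with a zero $\theta_N$ of its function $y$ at which $y'\ge0$. By Theorem \ref{thm:gap}(ii) and the induction hypothesis, this fiber has exactly one point for each ordering.

At every point of $\mathcal X$, zero is a simple eigenvalue and the others are positive. Fix $\theta_1$ and omit the equation $F_1=0$, which follows from $\av F=0$. The Implicit Function Theorem shows that $\mathcal X\to\Delta$ is a local homeomorphism.

This map is also proper. Indeed, between consecutive poles $y$ has a zero $t$, and there \eqref{eq:id} gives $\mu_j^2p_j\le\rho^2\le\frac94$. So $\theta_j$ stays at distance at least $\frac23\mu_j$ from the other angles. Hence $\mathcal X\to\Delta$ is a covering. The ordering is locally constant on $\mathcal X$ and $\Delta$ is convex, so every fiber has one point for each ordering.
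\end{proof}

\begin{remark}
The coefficient of the cosine in $V$ is critical for this result. Multiply it by any number $\alpha\in(0,1)$ and take equal weights. For large $N$, the smallest nontrivial eigenvalue of $\operatorname{diag}(\mu)^{-1}V_{\theta\theta}$ at the regular polygon is then $\frac12(1-\alpha-1/N)>0$. So a minimum with $h=0$ appears.
\end{remark}

To pass to the full problem we need control of
\[
\kappa=\max_j\sum_{k\ne j}\frac{\mu_k}{|z_{jk}|^2}.
\]

\begin{theorem}\label{thm:cont}
For each $B\ge1$ there is $\delta_B>0$ with the following property. Fix $N$, $\mu$ and $\eps_0\le\delta_B/N$. Suppose that every semistable relative equilibrium with $0<\eps\le\eps_0$ satisfies
\begin{equation}\label{eq:B}
|b_j|\le B,\qquad \mu_j\le B|z_{jk}|\ \ (j\ne k),\qquad \kappa\le BN.
\end{equation}
Then the ordering property holds for $0<\eps\le\eps_0$.
\end{theorem}

\begin{proof}
Constants in this proof depend only on $B$. Consider a semistable equilibrium, and note that $\eps\kappa\le B\delta_B$ is small.

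We first show that the ring is flat. Let $Z=\max|b_j-b_l|/|z_{jl}|$. For distinct $j,k,l$,
\[
\left|\frac{b_j-b_k}{|z_{jk}|^2}-\frac{b_l-b_k}{|z_{lk}|^2}\right|\le Z|z_{jl}|\Big(\frac2{|z_{jk}|^2}+\frac1{|z_{jk}||z_{lk}|}\Big).
\]
Also $(\mu_j+\mu_l)/|z_{jl}|\le2\kappa|z_{jl}|$. Subtracting two of the equations \eqref{eq:R} therefore gives $Z\le\frac52\eps\kappa Z+C$. So $Z\le C$, and
\[
u_j=O(\eps),\qquad u_{jk}=O(\eps|z_{jk}|),\qquad n_{jk}=O(\eps^2).
\]
In particular the angles are distinct. Since $\sum_k\mu_k/|z_{jk}|\le\sqrt\kappa$, equation \eqref{eq:T} gives $F_j=O(\eps)$.

Next vary $u+i\theta$ in the direction $\zeta=a+iv$. The second variation of $\phi(r_j)$ is $2r_j^2a_j^2$. That of $-\log|z_{jk}|$ is $\re[z_jz_k(\zeta_j-\zeta_k)^2/z_{jk}^2]$. That of $\frac12|z_{jk}|^2$ has bounded coefficients, and its purely angular part is $r_jr_k\cos\theta_{jk}(v_j-v_k)^2$. Apply Lemma \ref{lma:taylor} with $\delta=O(\eps)$, together with the bound
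\[
\sum_{j<k}\mu_j\mu_kP(\theta_{jk})(v_j-v_k)^2\le C\kappa\|v\|^2.
\]
The result is
\begin{equation}\label{eq:hess}
D^2E=\big(2+O(\delta_B)\big)\|a\|^2+\eps\Big(Q(v)+O(\eps)\|v\|^2+O(\|a\|\,\|v\|)\Big).
\end{equation}
Taking $a=0$ gives $Q(v)\ge-C\eps\|v\|^2$, so Theorem \ref{thm:gap} applies when $\delta_B$ is small. For $\av v=0$ we conclude that
\[
D^2E\ge\|a\|^2+\eps\Big(\frac1{20N}-C\eps\Big)\|v\|^2.
\]
Thus the equilibrium is stable. By Theorem \ref{thm:gap}(i), each $\theta_j$ is at distance at least $(5N)^{-1/2}$ from $\pi$, while $m=h+O(\eps)$. So it is also ordered.

It remains to count. Consider the pairs $(\eps,z)$, modulo rotations, with $z$ semistable and $0<\eps\le\eps_0$. Adjoin at $\eps=0$ the minima of $V$, with $u=0$. This set is compact by \eqref{eq:B} and the estimates on $u$, $F$ and $Q$.

The equations $\partial_uE=0$, $\eps^{-1}\partial_\theta E=0$ are smooth at $\eps=0$, where they reduce to $u=0$, $F=0$. Their Jacobian is invertible modulo rotations at every point of our set. For $\eps>0$ this is stability. For $\eps=0$ the Jacobian is block triangular and Theorem \ref{thm:limit} applies. The local continuations are stable, by continuity when $\eps>0$ and by the expansion \eqref{eq:hess} near $\eps=0$. The set is therefore a covering of $[0,\eps_0]$ on which the ordering is locally constant. Theorem \ref{thm:limit} completes the proof.
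\end{proof}

\section{Results for Fixed N}\label{sect:4}

Here the weak circulations may be of wildly different sizes, so they can form clusters on many scales. We control these with a quantitative variant of the cluster argument behind Shub's lemma, see \cite{R2}.

\begin{theorem}\label{thm:fixed}
For every $N\ge2$ there is $\eps_N>0$ such that all positive circulations with
\[
\Gamma_1+\dots+\Gamma_N\le\eps_N\Gamma_0
\]
have the ordering property. In particular they admit exactly $N!$ stable relative equilibria, and every other relative equilibrium has a positive real eigenvalue.
\end{theorem}

\begin{proof}
Take any sequence of semistable equilibria with $\eps\to0$, allowing the weights to vary. We show that along a subsequence $r_j\to1$ and $\kappa$ is bounded. Then $\mu_j\le\sqrt\kappa\,|z_{jk}|$, and \eqref{eq:E} gives $|b_j|\le C(1+\sqrt\kappa)$. By contradiction, \eqref{eq:B} holds for all sufficiently small $\eps$, with $B$ and the range of $\eps$ depending only on $N$. Theorem \ref{thm:cont} and Remark \ref{rmk:roberts} then apply.

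We pass to subsequences freely. Write $\mu_A=\sum_{j\in A}\mu_j$. Averages over $A$ use the weights $\mu_j/\mu_A$.

Group the indices by the relation $z_j/z_k\to1$, and let $R=\max r_j$. Average \eqref{eq:E} over one class. The quotients $z_j/z_{jk}$ are bounded when $k$ is outside the class, and inside it they pair off, since $z_j/z_{jk}+z_k/z_{kj}=1$. So the average of $r_j^2-1$ is $O(\eps(1+R^2))$. The outermost class gives $R\to1$, and then every $r_j\to1$.

For a set $A$ put $\kappa(A)=\max_{j\in A}\sum_{k\notin A}\mu_k|z_{jk}|^{-2}$. This is bounded for the classes just defined. Suppose it is bounded for a set $A$ of at least two vortices with diameter $d\to0$. Split $A$ into classes $A_1,\dots,A_n$, $n\ge2$, by the relation $|z_{jk}|=o(d)$. We claim that
\begin{equation}\label{eq:mass}
\mu_A=O(d^2).
\end{equation}
The claim implies that each $\kappa(A_a)$ is bounded. Descending in this way to single vortices bounds $\kappa$.

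Suppose instead that $\mu_A/d^2\to\infty$. Fix $j_0\in A$. Let $\zeta_a$ be the limit of $d^{-1}\log(z_j/z_{j_0})$ for $j\in A_a$, and let $\nu_a=\lim\mu_{A_a}/\mu_A$. The $\zeta_a$ are distinct and $\sum\nu_a=1$.

Average the imaginary part of \eqref{eq:E} over $A_a$. The terms with $k\in A_a$ cancel, because $g_{jk}+g_{kj}$ is real. The sum over $k\notin A$ varies by only $O(d)$ as $j$ ranges over $A$, because $\kappa(A)$ is bounded. Multiplying by $d/\mu_A$, we find that
\[
\im\sum_{b\ne a}\frac{\nu_b}{\zeta_a-\zeta_b}
\]
does not depend on $a$. Its mean with weights $\nu_a$ is zero, so it vanishes for every $a$.

Choose $a$ with $\im\zeta_a$ maximal. All terms then have the same sign, so $\im\zeta_b$ is maximal whenever $\nu_b>0$. The same holds for the minimum. Hence all the differences $\zeta_a-\zeta_b$ are real.

Finally choose $a$ with $\nu_a<1$. Apply \eqref{eq:rot} to $A_a$ and multiply by $d^2/(\mu_{A_a}\mu_A)$. In the limit,
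\[
-\sum_{b\ne a}\frac{\nu_b}{(\zeta_a-\zeta_b)^2}\ge0,
\]
which is false. This proves \eqref{eq:mass}.
\end{proof}

Uniqueness decides which of the stable configurations are symmetric, and so accounts for the stable asymmetric examples with positive weights in \cite{BHL}.

\begin{corollary}
Assume the ordering property. A stable relative equilibrium is invariant under a reflection that fixes $q_0$ and preserves circulations if and only if its weak circulations, read in order, form a palindrome. For equal weak vortices there is a single stable relative equilibrium up to relabeling, and it is symmetric.
\end{corollary}

\begin{proof}
Such a reflection fixes $m$ and reverses the ordering, so the sequence is a palindrome. Conversely, for a palindrome, reflect and then relabel in reverse. This gives a stable equilibrium with the same circulations and the same ordering. It must be a rotation of the original.
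\end{proof}

\section{Results for Large N}\label{sect:5}

We now take weak vortices of comparable strength and determine the order of the dominance needed as $N$ grows.

\subsection{The Dominance Threshold}

\begin{theorem}\label{thm:large}
For every $\Lambda\ge1$ there is $C_\Lambda$ such that, for all $N\ge2$, positive circulations with
\[
\max_{j\ge1}\Gamma_j\le\Lambda\min_{j\ge1}\Gamma_j,\qquad \Gamma_0\ge C_\Lambda N^2\max_{j\ge1}\Gamma_j
\]
have the ordering property.
\end{theorem}

\begin{proof}
Constants in this proof depend only on $\Lambda$. We have $\mu_j\asymp1/N$, and $\eps N\le1/C_\Lambda$ is as small as we wish. By Theorem \ref{thm:cont}, it suffices to prove \eqref{eq:B} for a semistable equilibrium.

\emph{Step 1: rough bounds.} In this paragraph the indices include $0$. The second variation of $\phi(|q|)$ in a direction $\zeta$ is $|\zeta|^2+\re(\zeta^2/q^2)$. Multiplying a displacement by an arbitrary phase, we see that semistability implies
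\[
\Big|\sum_{j<k}\Gamma_j\Gamma_k\frac{(\zeta_j-\zeta_k)^2}{(q_j-q_k)^2}\Big|\le(1+\eps)\sum_j\Gamma_j|\zeta_j|^2.
\]
Testing on coordinate vectors and polarizing gives
\begin{equation}\label{eq:sep}
\frac{\sqrt{\Gamma_j\Gamma_k}}{|q_j-q_k|^2}\le2,\qquad \Big|\sum_{k\ne j}\frac{\Gamma_k}{(q_j-q_k)^2}\Big|\le2.
\end{equation}

So the weak vortices are separated by at least $d_0=\sqrt{\eps/(2\Lambda N)}$. The $n$th nearest weak neighbor of any of them is at distance at least $d_0\sqrt n/C$. Hence $\sum_k\mu_k/|z_{jk}|\le C/\sqrt\eps$, and \eqref{eq:E} gives $u_*:=\max|u_j|\le C\sqrt\eps$. Define
\[
\ell=\max\{1/N,\ u_*^2/\eps\}.
\]
Then $\ell\le C$ and $u_*\le\sqrt{\eps N}\,\ell$.

The vortices lie in an annulus of width $O(u_*)$. Therefore at most $C(1+R/d_0)(1+u_*/d_0)$ of them lie within distance $R$ of $z_j$. Also $n_{jk}\le\min\{1,Cu_*^2/|z_{jk}|^2\}$. Setting $n_{jj}=1$ and summing over dyadic distances gives
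\begin{equation}\label{eq:tilt}
\sum_k\mu_kn_{jk}\le\frac CN\Big(1+\frac{u_*^2}{d_0^2}\Big)\le C\ell.
\end{equation}

\emph{Step 2: the density is bounded at scale $\ell$.} Let $t=\alpha+i\ell$ with $\alpha$ real. Let $d_k$ be $\ell$ plus the distance on the circle from $\alpha$ to $\theta_k$. Then
\[
\chi_k:=-2\im x_k=\frac{\sinh\ell}{\cosh\ell-\cos(\alpha-\theta_k)}\asymp\frac\ell{d_k^2},\qquad 1+|x_k|\le\frac C{d_k}.
\]
Multiply \eqref{eq:T} by $\mu_jx_j$, sum over $j$, and use \eqref{a2}. This gives
\[
\av x^2+\tfrac14=\sum_{j,k}\mu_j\mu_kn_{jk}\big(x_jx_k+\tfrac14\big)+2\av{x\,\im(z\bar m)}.
\]
By \eqref{eq:tilt}, the double sum has modulus at most $C\ell\av{1+|x|^2}\le C\av\chi\le C|\av x|$. The last term is $O(1+|\av x|)$, because $x_j(e^{\pm i\theta_j}-e^{\pm it})$ and $u_*x_j$ are bounded. Hence, for every $\alpha$,
\begin{equation}\label{eq:dens}
|\av x|\le C,\qquad \av\chi\le C.
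\end{equation}

\emph{Step 3: a cubic identity.} Put $\xi_k=u_k+i\theta_k$ and
\[
\psi_k(\xi)=\tfrac12\coth\frac{\xi-\xi_k}2,\qquad f(\xi)=\bar me^\xi+\tfrac12+\av\psi.
\]
Near $\xi_k$ we have $f=\mu_k\psi_k+\beta_k+\gamma_k(\xi-\xi_k)+\cdots$. By \eqref{eq:E},
\[
\beta_k=b_k+r_k^2+\tfrac12\mu_k\in\mathbb R,\qquad \gamma_k=\bar mz_k-\sum_{l\ne k}\mu_l\frac{z_kz_l}{z_{kl}^2}.
\]
Inequality \eqref{eq:rot} with $A=\{k\}$ gives $\re\gamma_k\ge0$, and Step 1 gives $|\gamma_k|\le C/\eps$. Set $e_k=\mu_k\beta_k^2+\mu_k^2\gamma_k$. Comparing principal parts,
\begin{equation}\label{eq:cubic}
f^3=\sum_k\Big(\mu_k^3\psi_k^3+3\mu_k^2\beta_k\big(\psi_k^2-\tfrac14\big)+3e_k\psi_k\Big)+\Pi(e^\xi),
\end{equation}
where $\Pi$ is a polynomial of degree at most three.

The coefficients of $\Pi$ are bounded. Indeed, the sum in \eqref{eq:cubic} has opposite limits as $\re\xi\to\pm\infty$. At $-\infty$ we have $f\to0$, and at $+\infty$ we have $f=\bar me^\xi+1+me^{-\xi}+\av{z^2}e^{-2\xi}+\cdots$. So $\Pi$ is the polynomial part of the cube of this series, with its constant term halved.

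Evaluate at $\xi^\pm=\pm\ell+i\alpha$. There
\[
\psi_k(\xi^-)=-ix_k+O(|u_k|/d_k^2),\qquad \psi_k(\xi^+)=-i\bar x_k+O(|u_k|/d_k^2).
\]
Consequently $f(\xi^\pm)=O(1)$ by \eqref{eq:dens}, and
\[
\psi_k(\xi^+)-\psi_k(\xi^-)=\chi_k\big(1+O(|u_k|/\ell)\big).
\]
Subtract the two values of \eqref{eq:cubic} and take real parts. Since $N\ell\ge1$, the first two terms in the sum are $O(\mu_k\chi_k(1+|\beta_k|))$. So is the error $\chi_k|\im e_k||u_k|/\ell$, because $|\im e_k|\le C\mu_k/(N\eps)$ and $|u_k|\le C\eps(1+|\beta_k|)$. As $u_*/\ell$ is small and $\re e_k\ge0$, we obtain
\[
\sum_k\chi_k\re e_k\le C+C\av{\chi(1+|\beta|)}.
\]
Now $\re e_k\ge\mu_k\beta_k^2$, so Cauchy--Schwarz and \eqref{eq:dens} bound the left side by a constant. Choosing $\alpha=\theta_k$ gives
\begin{equation}\label{eq:ek}
\mu_k\beta_k^2+\mu_k^2\re\gamma_k\le C\ell.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:ek}, $u_*^2\le C\eps^2N\ell<\eps\ell$ when $\eps N$ is small. The definition of $\ell$ then forces $\ell=1/N$. So \eqref{eq:ek} gives $|b_k|\le C$ and $\re\gamma_k\le CN$.

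It follows that $|u_{jk}|\le C\eps\le C\sqrt{\eps N}\,|z_{jk}|$. By Lemma \ref{lma:taylor},
\[
-\re\frac{z_jz_k}{z_{jk}^2}\ge\frac1{2|z_{jk}|^2},
\]
and hence $\kappa\le CN$. Finally $\mu_j^2\le C\mu_j/N\le C|z_{jk}|^2$. This is \eqref{eq:B}.
\end{proof}

\begin{remark}
The order $N^2$ is optimal. Place $N\ge3$ unit vortices on a regular polygon around a vortex of strength $\Gamma_0$. Cabral and Schmidt \cite{CS} showed that this configuration is Liapunov stable whenever
\[
\frac{N^2-8N+8}{16}<\Gamma_0<\frac{(N-1)^2}4.
\]
It has $m=0$, so the ordering property fails throughout this range.
\end{remark}

\subsection{The Limiting Shape}

The computations in \cite{BHW} suggested that the stable cluster approaches the regular polygon as $N$ grows. It does fill the circle, but not uniformly.

\begin{corollary}
Fix $\Lambda$ and take any sequence of stable relative equilibria as in Theorem \ref{thm:large}, with $N\to\infty$. Rotate them so that $\av{e^{i\theta}}>0$. Then
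\[
\sum_j\mu_j\delta_{\theta_j}\ \longrightarrow\ \frac{1+\cos\theta}{2\pi}\,d\theta
\]
weakly, regardless of the orderings.
\end{corollary}

\begin{proof}
Pass to a weakly convergent subsequence. Since $\sum\mu_j^2\to0$ and $\max|F_j|\to0$, the right side of \eqref{eq:id} tends to zero for $\im t>0$. So the limits of the two holomorphic functions in \eqref{eq:series} have product zero. The second is not identically zero, as $h\ge\frac12$. Therefore all Fourier coefficients of order at least two vanish, and the limit is $(1+2h\cos\theta)\,d\theta/2\pi$. This measure is nonnegative, so $h=\frac12$.
\end{proof}

This is the density at the Gross--Witten transition of the unitary matrix model \cite{GW}.

\section{Conclusions}

When one vortex dominates $N$ others of the same sign, the stable relative equilibria are in bijection with the orderings of the weak vortices. None of them bifurcates as the weak circulations are varied within the dominant regime. The reason is the identity \eqref{eq:id}: it forces a gap to open opposite the weak vortices, and the gap in turn forces the Hessian to be positive.

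Some questions remain. The constant $\eps_N$ in Theorem \ref{thm:fixed} comes from compactness, and we have not determined how fast it decays. We have not counted the unstable relative equilibria. Finally, \eqref{eq:id} holds for real weights of either sign with sum one, but our use of it relies on positivity. Weak vortices of mixed signs will need a further idea.

\appendix
\section{Appendix}

The following two lemmas were used in Sections \ref{sect:3} and \ref{sect:5}.

\begin{lemma}\label{lma:trig}
For $\theta_j\ne\theta_k$ and complex $t$,
\begin{align}
P(\theta_{jk})|x_j-x_k|^2&=|p_j||p_k|,\label{a1}\\
K(\theta_{jk})(x_j-x_k)&=x_jx_k+\tfrac14,\label{a2}\\
P(\theta_{jk})(x_j-x_k)&=p_j\big(K(\theta_{jk})-x_k\big),\label{a3}\\
p_j(s_j-\sin t)+c_jx_j&=\tfrac12s_j,\label{a4}\\
(\sin t-s_j)x_j&=\tfrac12(\cos t+c_j).\label{a5}
\end{align}
\end{lemma}

\begin{proof}
Put $\alpha=(t-\theta_j)/2$ and $\beta=(t-\theta_k)/2$, so that $\beta-\alpha=\theta_{jk}/2$. Then
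\[
x_j-x_k=\frac{\sin(\beta-\alpha)}{2\sin\alpha\sin\beta}.
\]
This gives \eqref{a1} directly. It gives \eqref{a2} on expanding $\cos(\beta-\alpha)$, and \eqref{a3} on expanding $\sin\alpha=\sin(\beta-(\beta-\alpha))$. For \eqref{a4}, expand $\sin t=\sin(\theta_j+2\alpha)$ and use $p_j(1-\cos2\alpha)=\frac12$ and $p_j\sin2\alpha=x_j$. Equation \eqref{a5} follows from the sum-to-product formulas.
\end{proof}

\begin{lemma}\label{lma:taylor}
Suppose $|u_j|,|u_k|\le\delta$ and $|u_{jk}|\le\delta|z_{jk}|$, with $\delta$ smaller than an absolute constant. Then $P(\theta_{jk})=(1+O(\delta))|z_{jk}|^{-2}$ and
\[
-\frac{z_jz_k}{z_{jk}^2}=P(\theta_{jk})\big(1+O(\delta^2)+iO(\delta)\big),
\]
where the error terms are real.
\end{lemma}

\begin{proof}
The first statement follows from $|z_{jk}|^2=(r_j-r_k)^2+r_jr_k/P(\theta_{jk})$. The left side of the second equals $P(\theta_{jk}-iu_{jk})$. Apply Taylor's formula, noting that $P'(\theta_{jk})$ is real, $P'=O(|P|^{3/2})$ and $P''=O(|P|^2)$.
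\end{proof}

\end{document}
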